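# A Short Proof of the Lower Bound on Signatures From Random Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

Barak and Mahmoody (FOCS 2007) proved that a one-time signature scheme making $q$ queries to a random oracle can be broken, with probability close to $1$, using $2^{(1+o(1))q}$ queries. We give a one-page proof of their theorem in its full quantitative form, with a somewhat better query bound. The original proof first learns the signer's likely queries and then passes through four hybrid distributions. Ours needs neither step. The adversary simply tries to forge several times, and the analysis exchanges its guess of the signer's transcript with the true transcript.

With one further argument, the same method answers two questions left open in their paper. The optimal exponent is $\log_2\varphi\approx 0.694$, where $\varphi$ is the golden ratio, and $2^{O(q)}$ queries suffice to break schemes with imperfect completeness.

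## 1 Introduction

A *one-time signature scheme* lets a signer authenticate one message to anyone who holds her public key. A hash function is enough to build such a scheme [Lam79], but the known constructions call it $\Omega(k)$ times to reach security $2^k$. A message authentication code, by comparison, needs a single call. Barak and Mahmoody [BM07] showed that this gap cannot be closed when the hash function is a random oracle and the adversary is charged only for its queries.

Their proof joins a short combinatorial argument to a longer probabilistic one. In this paper we replace the second by a few lines.

### 1.1 Our results

Our main contribution is a new proof of the following theorem. Definitions are in Section 3.

**Theorem 1.1** ([BM07]). *If a one-time signature scheme for $n$-bit messages makes $q\le n$ queries to a random oracle, then its black-box security is at most $2^{(1+o(1))q}$.*

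We prove the quantitative form of this statement (Theorem 4.1). Let $B=\binom{q}{\lfloor q/2\rfloor}$. Given at least $B/\lambda$ messages, the adversary of [BM07] forges with probability $1-\lambda-\delta$ using $O(q^2B/(\lambda\delta^2))$ queries. Ours does the same using $O(q^2B(1/\lambda+1/\delta))$ queries. The entire proof is in Section 4. Its only outside ingredients are Markov's inequality and the fact that unasked oracle answers are uniform.

Section 5, which is not needed for the main theorem, gives three extensions.

**Efficiency of the verifier.** The tradeoff in [BM07] between verification queries and total queries follows by changing one line.

**Imperfect completeness.** For a randomized verifier that may reject honest signatures, [BM07] gave an attack with $2^{O(q^2)}$ queries and asked whether $2^{O(q)}$ suffice. We show that they do.

**The optimal exponent.** The number $B$ can be replaced by $\varphi^q$, where $\varphi=(1+\sqrt5)/2$. This matches the variant of Lamport's scheme given in [BM07], up to lower-order terms in the exponent.

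### 1.2 Prior work

The closest work is [BM07], whose proof is the only one we know for this theorem. We keep their way of signing with a guessed transcript. We also keep their use of Bollobás's inequality [Bol65], including its standard proof by a random ordering, so the combinatorics in Lemma 4.4 is theirs. Identity (1) below has a precursor in their observation that the last two hybrids coincide. We remove the algorithm that learns likely queries, the analysis of that algorithm, and the chain of hybrids.

Sampling a transcript consistent with the adversary's knowledge goes back to Impagliazzo and Rudich [IR89]. Counting the repetitions that can uncover a new secret query is also a known device. Brakerski, Katz, Segev and Yerukhimovich [BKSY11] use it to attack perfectly complete key agreement, and Canetti, Kalai and Paneth [CKP15] use it to remove random oracles from obfuscators. Our contribution is to apply this count to the forging attempts themselves, so that the attack needs no separate learning phase. The random labels in Section 5 are akin to the biased-coin proof of Tuza's set-pair inequality [Tuz87].

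Before [BM07], Gennaro, Gertner, Katz and Trevisan [GGKT05] bounded the efficiency of signatures built from one-way permutations. Christ et al. [CKM+26, Section 2] describe recent work that strengthens the bound of [BM07] for non-adaptive verifiers under a stronger security notion, salted soundness. We know that work only from their account. The theorems here make neither restriction.

## 2 Our techniques

Suppose the adversary has received and verified a signature on a message $\alpha$. Let $T$ be the transcript of key generation and signing. The adversary does not know $T$, so it samples a guess $\tilde T$ conditioned on what it does know. It then signs other messages as if the guess were right. Two things can go wrong.

**The verifier may check a guessed answer.** This is a combinatorial problem, and we treat it as [BM07] do. If there are many messages, then for most $\alpha$ the verification of some other message avoids all the unverified queries behind the signature on $\alpha$.

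**The true transcript leaves traces in the oracle.** Call a query *hidden* if it occurs in $T$ and the adversary has not asked it. The answers to hidden queries are correlated with the public key and the signature, so they need not look random to a signer who believes $\tilde T$. Most of the work in [BM07] goes into keeping the forger away from these queries. Their adversary first learns every query whose conditional probability exceeds a threshold. One must then show that this process ends, bound the chance of meeting a remaining query, and carry the error through the hybrids.

We let the forger meet hidden queries. There are at most $q$ of them, and a query that has been asked is no longer hidden. So if the attack is repeated with a new guess each time, all but $q$ repetitions meet none. The adversary does not need to know which repetitions these are.

Such a repetition cannot tell the real oracle from an oracle $H$ in which the hidden answers have been redrawn. Given the adversary's view, $H$ is independent of $T$, which makes the guess and the truth interchangeable. We may therefore analyze the repetition *as if the guess were correct*. In that case the forger produces honest signatures, and only the combinatorial problem remains.

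## 3 Preliminaries

### 3.1 Signature schemes in the random oracle model

A *random oracle* $\mathcal O$ assigns to each query an independent uniform answer from a finite set. A *signature scheme* with message space $\mathcal M$ consists of three oracle algorithms. $\mathsf{Gen}$ uses a finite random tape to produce keys $(SK,VK)$, $\mathsf{Sign}(SK,\alpha)$ produces a signature $\sigma$, and $\mathsf{Ver}(VK,\alpha,\sigma)$ accepts or rejects. The scheme has *perfect completeness* if honest signatures are accepted for every oracle, tape and message.

As in [BM07], only $\mathsf{Gen}$ is randomized. A randomized signer is covered by storing a separate tape for each message in $SK$. Randomized verifiers are treated in Section 5.3. Our attacks use finitely many messages, so we may regard the set of possible queries as finite.

The scheme *makes $q$ queries* if the query bounds of its three algorithms sum to at most $q$. (If only the total over each honest execution is bounded, let the adversary abandon any verification after $q$ queries. This at most doubles our query counts.)

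The adversary is computationally unbounded. It chooses $\alpha$ independently of the keys and the oracle, and receives $VK$ and a signature on $\alpha$. It *forges* if it outputs an accepted signature on a different message. The scheme has *black-box security* $S$ if, for every fixed $\alpha$ and every $1\le t\le S$, no $t$-query adversary forges with probability above $t/S$. Our adversaries choose $\alpha$ at random; by averaging, some fixed $\alpha$ does at least as well.

### 3.2 Transcripts and views

A *transcript* $T$ consists of the tape of $\mathsf{Gen}$ and the query/answer pairs of $\mathsf{Gen}$ and of $\mathsf{Sign}$ on $\alpha$. The adversary's *view* $L$ at a given moment consists of $\alpha$, $VK$, the received signature, its random choices so far, and the query/answer pairs it has obtained. We write $Q(T)$ and $Q(L)$ for the corresponding sets of queries. For an oracle $H$, let $H[T]$ be the oracle that follows $T$ on $Q(T)$ and follows $H$ elsewhere.

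**Fact 3.1.** *Conditioned on $T$ and $L$, the answers of $\mathcal O$ outside $Q(T)\cup Q(L)$ are uniform and independent.*

Indeed, once the random choices recorded in $T$ and $L$ are fixed, these values of $T$ and $L$ arise exactly when $\mathcal O$ agrees with the pairs they list.

## 4 Proof of the main result

**Theorem 4.1.** *Consider a signature scheme with perfect completeness that makes $q\ge1$ queries to a random oracle. Let $B=\binom{q}{\lfloor q/2\rfloor}$ and $0<\lambda,\delta<1$, and suppose that $|\mathcal M|\ge B/\lambda$. Then some adversary forges with probability at least $1-\lambda-\delta$ using*
$$O\Big(q^2B\Big(\frac1\lambda+\frac1\delta\Big)\Big)\le O\Big(\frac{q^2B}{\lambda\delta^2}\Big)$$
*queries.*

Theorem 1.1 is a consequence of the following corollary.

**Corollary 4.2.** *If $\mathcal M=\{0,1\}^n$ and $1\le q\le n$, then $O(q^22^q)$ queries suffice to forge with probability $1-O(q^{-1/2})$, and with probability at least $0.49$ for every $q$.*

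*Proof.* Take $\lambda=B/2^q$, which is $\Theta(q^{-1/2})$ and at most $1/2$, and take $\delta=\min(\lambda,0.01)$. ∎

**The adversary's algorithm.** Fix $N=\lceil B/\lambda\rceil$ messages and ignore all others. Let $R=q+\lceil q\lambda/\delta\rceil$.

**Step 1: Request a signature.** Choose a uniformly random message $\alpha$, obtain $VK$ and a signature $\sigma$ on $\alpha$, and verify it. Let $T$ be the true transcript.

**Step 2: Forge.** Perform $R$ rounds. In each round, let $L$ be the current view, sample $\tilde T$ from the distribution of $T$ conditioned on $L$, and run $\mathsf{Try}(\tilde T,\mathcal O)$. For a transcript $T'$ and an oracle $\mathcal O'$, this procedure is:

> $\mathsf{Try}(T',\mathcal O')$: Sign every message other than $\alpha$, using the signing key of $T'$ and the oracle $\mathcal O'[T']$. Verify each result under $VK$ using $\mathcal O'$. The procedure *fails* if all are rejected.

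After the last round, output any accepted message and signature found in Step 2.

**Analysis.** Sampling $\tilde T$ takes no queries, so the adversary makes at most $qRN=O(q^2B(1/\lambda+1/\delta))$ queries.

Consider a round that starts with view $L$. Call the queries in $Q(T)\setminus Q(L)$ *hidden*, and let $H$ be $\mathcal O$ with the answers to the hidden queries redrawn uniformly and independently. The oracle $H$ is used only in the analysis. Note that $H[T]=\mathcal O$.

The theorem follows from two lemmas about $\mathsf{Try}(T,H)$, the procedure run with the *true* transcript.

**Lemma 4.3.** *If in every round $\mathsf{Try}(T,H)$ fails with probability at most $\lambda$, then the probability that all $R$ rounds of the attack fail is at most $\lambda+\delta$.*

**Lemma 4.4.** *In every round, $\mathsf{Try}(T,H)$ fails with probability at most $\lambda$.*

### 4.1 Proof of Lemma 4.3

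By Fact 3.1, conditioned on $L$ and $T$, the oracle $H$ is uniform among the oracles that agree with $L$. So given $L$, the true transcript $T$ is independent of $H$. Given $L$, the guess $\tilde T$ is also independent of $H$, and it has the same distribution as $T$. Hence
$$(L,\tilde T,H)\ \text{ and }\ (L,T,H)\ \text{ are identically distributed.}\tag{1}$$
In particular, $\mathsf{Try}(\tilde T,H)$ fails with probability at most $\lambda$.

Say that a round *hits* if it asks $\mathcal O$ a hidden query. A round that does not hit runs exactly as $\mathsf{Try}(\tilde T,H)$ does. So each round fails without hitting with probability at most $\lambda$.

A query that has been asked is never hidden again, and $|Q(T)|\le q$, so at most $q$ rounds hit. If all rounds fail, then at least $R-q$ of them fail without hitting. By Markov's inequality, this has probability at most $\lambda R/(R-q)\le\lambda+\delta$. ∎

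### 4.2 Proof of Lemma 4.4

Fix $\mathcal O$ and the tape of $\mathsf{Gen}$; the message $\alpha$ is still uniform. For each message $\beta$, let $V_\beta$ be the set of queries made in verifying its honest signature. Let $W_\beta$ be the set of queries outside $V_\beta$ made by $\mathsf{Gen}$ or by $\mathsf{Sign}$ on $\beta$. Call $\beta$ *isolated* if $W_\beta$ meets $V_\gamma$ for every $\gamma\ne\beta$.

Since $H[T]=\mathcal O$, the procedure $\mathsf{Try}(T,H)$ produces the honest signatures. Step 1 placed $V_\alpha$ in the view, so $H$ differs from $\mathcal O$ only within $W_\alpha$. If $\alpha$ is not isolated, then some $V_\gamma$ with $\gamma\neq\alpha$ avoids $W_\alpha$. The verification of $\gamma$ then runs under $H$ as it does under $\mathcal O$, and accepts. It remains to show that at most $B\le\lambda N$ messages are isolated.

Order all queries uniformly at random, and let $E_\beta$ be the event that all of $W_\beta$ precedes all of $V_\beta$. These two sets are disjoint and have total size at most $q$, so
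$$\Pr[E_\beta]=\binom{|W_\beta|+|V_\beta|}{|V_\beta|}^{-1}\ge\frac1B.\tag{2}$$
If $\beta\ne\gamma$ are both isolated, choose $x\in W_\beta\cap V_\gamma$ and $y\in W_\gamma\cap V_\beta$. Then $E_\beta$ puts $x$ before $y$, while $E_\gamma$ puts $y$ before $x$. So the events of isolated messages are disjoint, and there are at most $B$ of them. ∎

This completes the proof of Theorem 4.1.

## 5 Extensions

The proof of Lemma 4.3 never looks inside $\mathsf{Try}$. It applies to any randomized procedure that is given $L$, a transcript and an oracle, and whose failure is determined by its own run. Each extension therefore only needs a replacement for Lemma 4.4.

### 5.1 Efficiency of the verifier

If $\mathsf{Ver}$ makes at most $v\le q/2$ queries, the probability in (2) is at least $1/\binom qv$. So Theorem 4.1 holds with $B=\binom qv$. This recovers the tradeoff in [BM07, Section 6].

### 5.2 Signing with noise

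The other two extensions replace Bollobás's inequality by an argument in which the forger adds noise to its signing oracle. Let $D$ be a set of queries. We say that $\mathsf{Try}(T',\mathcal O')$ *signs with noise on $D$* if it signs using $\mathcal O'[T']$ with the answers on $D\setminus Q(T')$ redrawn. The redrawing is done once per round.

For the analysis, define two oracles:

- $\mathcal O_s$ is $\mathcal O$ with the answers on $D\setminus Q(T)$ redrawn.
- $\mathcal O_v$ is $\mathcal O$ with the answers on $D\cap Q(T)$ redrawn.

When $\mathsf{Try}(T,H)$ signs with noise on $D$, it signs using $\mathcal O_s$.

**Lemma 5.1.** *Fix $D$, $\alpha$ and the tape of $\mathsf{Gen}$. Then $\mathcal O_s$ and $\mathcal O_v$ are uniformly random oracles that agree outside $D$ and are independent on $D$. In particular, their joint distribution does not depend on $\alpha$.*

*Proof.* Given $T$, both $\mathcal O$ and $\mathcal O_s$ agree with $T$ and are uniform elsewhere. So $\mathcal O_s$ is uniform, and it determines $T$. Now condition on $\mathcal O_s$. The oracle $\mathcal O_v$ equals $\mathcal O_s$ outside $D$ and is fresh on $D\cap Q(T)$. On $D\setminus Q(T)$ it holds the answers of $\mathcal O$ that $\mathcal O_s$ discarded, and these are still uniform and independent. ∎

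Consider the following experiment. Give the queries random *labels*, independently of the game, and let the labels determine $D$. Sign all $N$ messages with the true key using $\mathcal O_s$. Apply to each message and its signature a test that may use $VK$, $\mathcal O_v$, the labels and fresh coins, but is not told which message is $\alpha$.

The keys are determined by $\mathcal O_s$ and the tape of $\mathsf{Gen}$. So by Lemma 5.1, the set of messages that pass is independent of $\alpha$, and it equals $\{\alpha\}$ with probability at most $1/N$.

Now let $C$ be a condition on the labels that is determined by $T$ and $L$ and always has probability at least $1/K$. For every fixed history of the game, conditioning on $C$ multiplies probabilities by at most $K$. Hence, when the labels are drawn conditioned on $C$,
$$\Pr[\alpha\text{ is the only message that passes}]\le K/N.\tag{3}$$

### 5.3 Handling imperfect completeness

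A scheme has *imperfect completeness* if $\mathsf{Ver}$ is randomized and accepts every honest signature with probability at least $0.9$ over its own coins.

**Theorem 5.2.** *Consider a scheme with imperfect completeness that makes $q\ge 1$ queries. Let $0<\lambda<1$ and suppose that $|\mathcal M|\ge2^q/\lambda$. There is an adversary making $O\big(q^22^q(q+\log(1/\lambda))/\lambda\big)$ queries that, with probability at least $1-3\lambda$, outputs a signature on a new message that is accepted with probability at least $0.7$.*

*Proof.* Take $N=\lceil2^q/\lambda\rceil$ and $\delta=\lambda$, so that $R=2q$. Let $m=\lceil50\ln(RN/\lambda)\rceil$. Redefine $\mathsf{Try}(T',\mathcal O')$ as follows.

1. Choose a uniformly random set $D$ subject to the condition $C$ that $D\cap Q(T')=Q(T')\setminus Q(L)$. This condition has probability at least $2^{-q}$.
2. Sign every message, including $\alpha$, with noise on $D$.
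3. Verify each signature $m$ times using $\mathcal O'$ and fresh coins. It passes if at least $0.8m$ runs accept.

The procedure fails if $\alpha$ is the only message that passes. The attack makes $O(RNmq)$ queries.

For $T'=T$, condition $C$ says that $D\cap Q(T)$ is the set of hidden queries, so we may take $\mathcal O_v=H$. By (3), $\mathsf{Try}(T,H)$ fails with probability at most $\lambda$. By Lemma 4.3, some round of the attack does not fail, except with probability $2\lambda$.

By Hoeffding's inequality and a union bound, the following holds except with probability $RNe^{-m/50}\le\lambda$: every tested signature with acceptance probability at least $0.9$ passes, and none with acceptance probability below $0.7$ passes. In every round the signature produced for $\alpha$ is $\sigma$, because $\tilde T$ is consistent with the view. So $\alpha$ always passes. In a round that does not fail, another message passes too, and the adversary outputs it with its signature. ∎

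### 5.4 The optimal exponent

**Theorem 5.3.** *Theorem 4.1 holds with $B$ replaced by $\varphi^q$, where $\varphi=(1+\sqrt5)/2$.*

*Proof.* Label each query independently as *shared*, *private* or *blocked*, with probabilities $\varphi^{-2}$, $1/(2\varphi)$ and $1/(2\varphi)$. These sum to $1$. Let $D$ be the set of queries that are not shared. Recall that $V_\alpha\subseteq Q(L)$ is known from Step 1. For a transcript $T'$, let $C$ be the following condition.

| Queries in | must be | probability per query |
|---|---|---|
| $Q(T')\cap V_\alpha$ | shared | $\varphi^{-2}$ |
| $V_\alpha\setminus Q(T')$ | not blocked | $1-1/(2\varphi)\ge\varphi^{-1}$ |
| $(Q(T')\cap Q(L))\setminus V_\alpha$ | not private | $1-1/(2\varphi)\ge\varphi^{-1}$ |
| $Q(T')\setminus Q(L)$ | not shared | $\varphi^{-1}$ |

The four sets are disjoint, so $\Pr[C]\ge\varphi^{-|Q(T')|-|V_\alpha|}\ge\varphi^{-q}$. Modify the procedure $\mathsf{Try}$ of Section 4 to draw labels conditioned on $C$ and to sign with noise on $D$.

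Take $T'=T$. Say that a message passes if its verification using $\mathcal O_v$ accepts and asks no blocked query. Under $C$, an unblocked query in $Q(T)$ lies in $D$ exactly when it is hidden. So, using the same fresh answers for both, we may take $H$ and $\mathcal O_v$ to agree on all unblocked queries. Every signature that passes is then accepted under $H$.

Moreover, $\alpha$ passes, because its signature is $\sigma$ and no query in $V_\alpha$ is blocked or hidden. Thus $\mathsf{Try}(T,H)$ can fail only if $\alpha$ is the only message that passes. By (3), this has probability at most $\varphi^q/N\le\lambda$. Lemma 4.3 finishes the proof. ∎

The scheme in [BM07, Section 5] signs arbitrary messages with $q$ queries and has black-box security $2^{(h(c)/(1+c)-o(1))q}$, where $h$ is the binary entropy function and $c=(3-\sqrt5)/2$. Since $c=\varphi^{-2}$ and $1-c=\varphi^{-1}$, we have $h(c)=(1+c)\log_2\varphi$. The exponent of that scheme is therefore $\log_2\varphi=0.694\ldots$; the decimal $0.812$ printed in [BM07] is a miscalculation of the same expression. Theorem 5.3 shows that the scheme is optimal up to lower-order terms in the exponent, as its authors suggested it might be.

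## 6 Conclusions and open questions

The lower bound of [BM07] needs no separate learning phase, because at most $q$ forging attempts can be spoiled by the signer's hidden queries. We have not revisited that paper's extensions to other oracles or to adversaries with an $\mathbf{NP}$ oracle. We close with three questions.

- Identity (1) uses the independence of oracle answers. Is the optimal exponent still $\log_2\varphi$ for random permutations and ideal ciphers?
- What is the optimal exponent when the verifier is randomized?
- Can the same method prove the stronger bound for many-time signatures conjectured in [BM07]?
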